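\documentclass[12pt]{amsart}

\usepackage[headings]{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}

\title[Bounded functions on the character variety]{Bounded functions on the character variety: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{\bf Question}

\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Iwalg}{o_L\llbracket o_L\rrbracket}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
We give a short proof that every function bounded by $1$ on the Schneider--Teitelbaum character variety of $o_L$ is the Fourier transform of an $o_L$-valued measure. The result is due to Berger, Sprang and Steingart when $L/\Qp$ is quadratic, and to Colovi\'c in general. Our argument covers every finite extension $L/\Qp$. Apart from the foundational results of Schneider and Teitelbaum, it uses only textbook facts.
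\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an extension $L/\Qp$ of finite degree $d$, with ring of integers $o_L$. The locally $L$-analytic characters of the additive group $o_L$ are the points of a rigid analytic curve $\frX$ over $L$, the character variety of Schneider and Teitelbaum \cite{ST01}. The Fourier transform turns locally $L$-analytic distributions on $o_L$ into functions on $\frX$. It sends an $o_L$-valued measure to a function of absolute value at most $1$, and so embeds the Iwasawa algebra in the ring of all such functions:
\begin{equation}\label{eq:map}
\Iwalg\hookrightarrow\OO(\frX)^\circ .
\end{equation}
The following question goes back to Teitelbaum and is the subject of \cite{AB24}.

\begin{question}
Is the map \eqref{eq:map} surjective?
\end{question}

Berger, Sprang and Steingart \cite[Theorem 1.2]{BSS26} showed that it is when $d=2$. Independently, Colovi\'c \cite[Theorem 1.1]{Col26} showed this for all $d$. The purpose of this note is to give a simpler proof of both results.

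\begin{theorem}\label{thm:main}
For every finite extension $L/\Qp$, and in particular for every quadratic one, the map \eqref{eq:map} is an isomorphism.
\end{theorem}

Here is an outline. Let $\mu$ be a distribution whose Fourier transform is bounded by $1$. Restrict $\mu$ to a fibre of a character $\omega$ of order $p^k>1$. A division by a cyclotomic polynomial bounds the Fourier transform of this restriction at the $p$-power roots of $\omega$, by a constant that depends only on $L$. Interpolation and the Schwarz lemma extend the bound to all of $\frX$. A coset of $p^ko_L$ is an intersection of $d$ such fibres, however large $k$ is, so $\mu$ is a measure with a denominator depending only on $L$. The same holds for the powers of $\mu$, so there is no denominator.

We now compare this with the earlier proofs. The one in \cite{BSS26} lifts functions from affinoids in $\frX$ to polydiscs, by showing in a graded ring that a quotient norm is multiplicative. It treats ramified and unramified fields separately, and we use nothing from it. The closest work is \cite{Col26}. The idea of restricting to the kernel of a character $\omega$, and testing the result at the $p$-power roots of $\omega$, appears there for $\omega$ of order $p$. That proof rests on three further theorems, and we need none of them as input.
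\begin{enumerate}
\item It uses Berger's theorem that the torsion points form an analytic boundary \cite[Theorem D]{Ber24}, which generalizes work of Fresnel and de Mathan. A separate argument then passes from all torsion points to the roots of $\omega$ \cite[Proposition 3.7 and \S4]{Col26}. We prove the required statement directly, in Proposition \ref{prop:sup}.
\item It uses the criterion of Ardakov and Berger \cite[Theorem 3.1.9]{AB24}, which reduces the question to the stability of $\OO(\frX)^\circ$ under an operator $\psi$. By allowing $\omega$ to have any order, we reach every coset of $p^ko_L$ in $d$ steps, and $\psi$ does not appear.
\item Since that criterion allows no loss in the norm, it uses Tate's asymptotically sharp estimate for traces in ramified $\Zp$-extensions \cite[\S3.1]{Tat67}. We can afford to lose a constant at each of our $d$ steps, so the elementary Lemma \ref{lem:fibre} is enough.
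\end{enumerate}
The devices we use are classical. Interpolation followed by a Schwarz lemma is familiar from transcendence theory, and removing a constant by taking powers is the tensor power trick.

For the consequences of Theorem \ref{thm:main} for integer-valued polynomials and for associated orders, see \cite[\S1.5]{AB24} and \cite[\S5]{BSS26}.

\section{Notation and Preliminaries}

We normalize the absolute value of $\Cp$ by $|p|=p^{-1}$. Let $\pi$ be a uniformizer of $L$, let $k_L$ be the residue field, and let $\delta\in o_L$ generate the different, so that
\[
\delta^{-1}o_L=\{b\in L:\Tr_{L/\Qp}(yb)\in\Zp\text{ for all }y\in o_L\}.
\]
Put $\Lambda:=\Iwalg=\varprojlim_k o_L[o_L/p^ko_L]$. A $\Zp$-basis of $o_L$ identifies $\Lambda$ with $o_L\llbracket x_1,\dots,x_d\rrbracket$. In particular, $\Lambda/\pi\Lambda\cong k_L\llbracket x_1,\dots,x_d\rrbracket$ is a domain.

The group $\frX(\Cp)$ consists of the locally $L$-analytic characters $o_L\to\Cp^\times$. Their values have absolute value $1$. The torsion subgroup of $\frX(\Cp)$ is the group of locally constant characters. It is isomorphic to $(\Qp/\Zp)^d$, and it spans the space of locally constant functions $o_L\to\Cp$.

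Let $D(o_L,L)$ be the convolution algebra of $L$-valued locally $L$-analytic distributions on $o_L$. By extension of scalars, these can be evaluated on $\Cp$-valued locally $L$-analytic functions. We shall use the following two basic facts about $\frX$.

\begin{theorem}[{\cite[Theorem 2.3, Proposition 3.1 and Theorem 3.6]{ST01}}]\label{thm:ST}\leavevmode
\begin{enumerate}
\item The Fourier transform, which sends $\mu$ to the function $\chi\mapsto\mu(\chi)$, is an isomorphism of $L$-algebras $D(o_L,L)\to\OO(\frX)$.
\item There is a rigid analytic isomorphism $z$ from $\frX_{\Cp}$ onto the open unit disc over $\Cp$. It takes multiplication of characters to the group law of a Lubin--Tate formal group over $o_L$, which has height $d$.
\end{enumerate}
\end{theorem}

By (2), the function $z$ vanishes only at the trivial character, and $z(\chi^{p^n})=[p^n](z(\chi))$, where $[p^n](Z)\in Zo_L\llbracket Z\rrbracket$ has Weierstrass degree $p^{dn}$. Since $|[p](x)|\le|x|\max(|p|,|x|)$ for $|x|<1$, we have $z(\chi^{p^n})\to0$ as $n\to\infty$. Every $f\in\OO(\frX_{\Cp})$ is a power series $\sum_i a_iz^i$, and
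\[
\norm{f}:=\sup_{\chi\in\frX(\Cp)}|f(\chi)|=\sup_i|a_i|.
\]
We call $f$ \emph{bounded} if $\norm f<\infty$.

We use (1) to identify distributions with functions. Thus $\OO(\frX)^\circ$ is the ring of those $\mu\in D(o_L,L)$ with $\norm\mu\le1$. A measure is determined by its values on torsion characters, so \eqref{eq:map} is indeed injective, and we regard $\Lambda$ as a subring of $\OO(\frX)^\circ$.

For a compact open set $U\subseteq o_L$, put $\mu(U):=\mu(1_U)$, and define $\mu|_U\in D(o_L,L)$ by $\mu|_U(\phi):=\mu(1_U\phi)$. If $\mu$ is bounded, then so is $\mu|_U$. Indeed, $1_U$ is a finite linear combination $\sum c_\eta\eta$ of torsion characters, and $\mu|_U(\chi)=\sum c_\eta\mu(\eta\chi)$.

\section{The analytic estimate}\label{sec:analytic}

Let $\omega\in\frX(\Cp)$ have order $p^k$ with $k\ge1$, and put
\[
S_n:=\{\chi\in\frX(\Cp):\chi^{p^n}=\omega\},\qquad S(\omega):=\bigcup_{n\ge1}S_n .
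\]
The set $S_n$ has $p^{dn}$ elements. They all have order $p^{n+k}$, so the sets $S_n$ are disjoint. In this section we show that the norm of a bounded function can be computed on $S(\omega)$. We begin with the Schwarz lemma.

\begin{lemma}\label{lem:schwarz}
If $g\in\OO(\frX_{\Cp})$ is bounded and vanishes on $S_1\cup\dots\cup S_N$, then for all $\chi\in\frX(\Cp)$
\[
|g(\chi)|\le\norm g\prod_{n=1}^N|z(\chi^{p^n})-z(\omega)|.
\]
\end{lemma}

\begin{proof}
If a bounded series $\sum_j a_jZ^j$ vanishes at a point $w$ with $|w|<1$, then its quotient by $Z-w$ has coefficients $\sum_{j>i}a_jw^{j-i-1}$. So dividing out a zero does not increase the norm, and therefore
\[
|g(\chi)|\le\norm g\prod_{n=1}^N\prod_{\eta\in S_n}|z(\chi)-z(\eta)|.
\]
The series $[p^n](Z)-z(\omega)$ has Weierstrass degree $p^{dn}$ and vanishes at the $p^{dn}$ points $z(\eta)$ with $\eta\in S_n$. By Weierstrass preparation, it is $\prod_{\eta\in S_n}(Z-z(\eta))$ times a unit of $o_{\Cp}\llbracket Z\rrbracket$. Hence the inner product above equals $|z(\chi^{p^n})-z(\omega)|$.
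\end{proof}

\begin{proposition}\label{prop:sup}
If $f\in\OO(\frX_{\Cp})$ is bounded, then $\norm f=\sup_{\eta\in S(\omega)}|f(\eta)|$.
\end{proposition}

\begin{proof}
Let $M$ be the supremum on the right, so that $M\le\norm f$. For $N\ge1$, we interpolate $f^N$ on $S_1\cup\dots\cup S_N$. Choose a set $A$ of representatives for $o_L/p^{N+k}o_L$, and define $h\in\OO(\frX_{\Cp})$ by
\[
h(\chi):=\frac1{p^{d(N+k)}}\sum_{\eta\in S_1\cup\dots\cup S_N}f(\eta)^N\sum_{a\in A}\eta(-a)\chi(a).
\]
Then $\norm h\le p^{d(N+k)}M^N$. By orthogonality of the characters of $o_L/p^{N+k}o_L$, the function $f^N-h$ vanishes on $S_1\cup\dots\cup S_N$. Apply Lemma \ref{lem:schwarz} to it. As each factor of the product in that lemma is at most $1$, we obtain for every $\chi\in\frX(\Cp)$
\[
|f(\chi)|^N\le\max\Bigl(p^{d(N+k)}M^N,\ \norm f^N\prod_{n=1}^N|z(\chi^{p^n})-z(\omega)|\Bigr).
\]
Put $r:=|z(\omega)|$, so that $0<r<1$. For fixed $\chi$ we have $z(\chi^{p^n})\to0$, so the $n$-th factor equals $r$ for all large $n$. Taking $N$-th roots and letting $N\to\infty$ gives
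\[
|f(\chi)|\le\max(p^dM,\ r\norm f).
\]
This holds for all $\chi$. Since $r<1$ and $\norm f$ is finite, it follows that $\norm f\le p^dM$. The same inequality for $f^m$ reads $\norm f^m\le p^dM^m$, and letting $m\to\infty$ gives $\norm f\le M$.
\end{proof}

\section{The arithmetic estimate}

We keep the notation of Section \ref{sec:analytic}. The next lemma exploits the fact that our distributions take values in $L$.

\begin{lemma}\label{lem:fibre}
Let $\mu\in\OO(\frX)^\circ$ and let $U$ be a coset of $\ker\omega$. Then $|\delta\,\mu(1_U\chi)|\le1$ for all $\chi\in S(\omega)$.
\end{lemma}

\begin{proof}
Let $\chi\in S_n$ with $n\ge1$, and let $\zeta$ be a primitive $p^{n+k}$-th root of unity. Put
\[
U_j:=\{a\in o_L:\chi(a)=\zeta^j\},\qquad P(T):=\sum_{0\le j<p^{n+k}}\mu(U_j)\,T^j\in L[T].
\]
For every integer $i$ we have $P(\zeta^i)=\mu(\chi^i)$, so $|P(\zeta^i)|\le1$. Since $\omega$ takes the value $\zeta^{jp^n}$ on $U_j$, the set $U$ is the union of the $U_j$ with $j$ in a single residue class modulo $p^k$. For $F\in L[T]$, let $F^*$ be the sum of the terms of $F$ whose exponent lies in this class. Then $\mu(1_U\chi)=P^*(\zeta)$.

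Let $\Phi(T)=\sum_{i=0}^{p-1}T^{ip^{n+k-1}}$ be the minimal polynomial of $\zeta$ over $\Qp$, and write $P=\Phi Q+R$ in $L[T]$ with $\deg R<\deg\Phi$. As $n\ge1$, all exponents in $\Phi$ are divisible by $p^k$. Hence $P^*=\Phi Q^*+R^*$, and
\[
\mu(1_U\chi)=R^*(\zeta).
\]
It is therefore enough to show that the coefficients of $R$ lie in $\delta^{-1}o_L$.

Let $y\in o_L$, and let $R_y\in\Qp[T]$ be obtained by applying $\Tr_{L/\Qp}$ to the coefficients of $yR$. Extend the $d$ embeddings of $L$ into $\overline{\mathbb Q}_p$ to elements $\sigma_1,\dots,\sigma_d$ of $\operatorname{Gal}(\overline{\mathbb Q}_p/\Qp)$. Since $R$ and $P$ agree at the roots of $\Phi$,
\[
R_y(\zeta)=\sum_{i=1}^d\sigma_i\bigl(y\,R(\sigma_i^{-1}\zeta)\bigr)=\sum_{i=1}^d\sigma_i\bigl(y\,P(\sigma_i^{-1}\zeta)\bigr).
\]
Thus $|R_y(\zeta)|\le1$. The ring of integers of $\Qp(\zeta)$ is $\Zp[\zeta]$, and $\deg R_y<\deg\Phi$, so $R_y\in\Zp[T]$. This holds for every $y\in o_L$, which means that $R$ has coefficients in $\delta^{-1}o_L$.
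\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\omega$ be a nontrivial torsion character and let $U$ be a coset of $\ker\omega$. If $\mu\in\OO(\frX)^\circ$, then $\delta\mu|_U$ is bounded, and by Lemma \ref{lem:fibre} it has absolute value at most $1$ on $S(\omega)$. By Proposition \ref{prop:sup},
\begin{equation}\label{eq:restrict}
\mu\in\OO(\frX)^\circ\quad\Longrightarrow\quad\delta\mu|_U\in\OO(\frX)^\circ .
\end{equation}

Let $\mu\in\OO(\frX)^\circ$ and $k\ge1$. Since $o_L/p^ko_L\cong(\mathbb Z/p^k\mathbb Z)^d$, the subgroup $p^ko_L$ is the intersection of the kernels of $d$ characters of order $p^k$. Applying \eqref{eq:restrict} $d$ times shows that $\delta^d\mu|_{a+p^ko_L}\in\OO(\frX)^\circ$ for every $a\in o_L$. Evaluating at the trivial character, we find
\[
\delta^d\mu(a+p^ko_L)\in o_L\qquad\text{for all $a\in o_L$ and $k\ge1$.}
\]
These values define a measure $\nu\in\Lambda$ that agrees with $\delta^d\mu$ on locally constant functions. The function $\nu-\delta^d\mu$ is bounded and vanishes at every torsion character, so it is zero by Proposition \ref{prop:sup}. We have shown that
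\begin{equation}\label{eq:denominator}
\delta^d\,\OO(\frX)^\circ\subseteq\Lambda .
\end{equation}

Suppose that some $\mu\in\OO(\frX)^\circ$ is not in $\Lambda$. By \eqref{eq:denominator}, there is a least $s\ge1$ such that $\lambda:=\pi^s\mu$ lies in $\Lambda$, and then $\lambda\notin\pi\Lambda$. Applying \eqref{eq:denominator} to $\mu^m$ gives, for large $m$,
\[
\lambda^m=\pi^{sm}\mu^m\in\pi^{sm}\delta^{-d}\Lambda\subseteq\pi\Lambda .
\]
This is impossible, because $\Lambda/\pi\Lambda$ is a domain. Hence $\OO(\frX)^\circ=\Lambda$.
\end{proof}

\section{Concluding remarks}

The proof works with coefficients in any finite extension $K$ of $L$, and gives $\OO(\frX_K)^\circ=o_K\llbracket o_L\rrbracket$. Indeed, Theorem \ref{thm:ST}(1) is proved over $K$ in \cite{ST01}, and one only has to replace $\pi$, $\delta$ and the trace by those of $K$.

Section \ref{sec:analytic} is valid over $\Cp$, but for $L\ne\Qp$ the theorem is not. By \cite[Lemma 3.4]{ST01}, the function $\chi\mapsto\chi(a)$ has an expansion $1+a\Omega z+\cdots$, where $|\Omega|<1$ if $L\neq\Qp$. The coefficient of $z$ in the Fourier transform of an $o_{\Cp}$-valued measure therefore lies in $\Omega\,o_{\Cp}$. So $z$ has norm $1$ and does not come from such a measure. An arithmetic input like Lemma \ref{lem:fibre} is thus unavoidable.

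\section{AI usage}

This note, including its proofs, was produced by an AI system (Claude). Its relation to earlier work is described in the introduction.

\begin{thebibliography}{BSS26}

\bibitem[AB24]{AB24}
K.~Ardakov and L.~Berger, \emph{Bounded functions on the character variety}, with an appendix by D.~Cri\c{s}an and J.~Yang, M\"unster J. Math. (2024); arXiv:2301.13650.

\bibitem[Ber24]{Ber24}
L.~Berger, \emph{Lubin--Tate generalizations of the $p$-adic Fourier transform}, arXiv:2403.08367, 2024.

\bibitem[BSS26]{BSS26}
L.~Berger, J.~Sprang and R.~Steingart, \emph{Bounded functions on the character variety for quadratic extensions of $\mathbb{Q}_p$}, arXiv:2611.21796, 2026.

\bibitem[Col26]{Col26}
U.~A.~Colovi\'c, \emph{On the ring of bounded functions on the character variety}, arXiv:2611.25162, 2026.

\bibitem[ST01]{ST01}
P.~Schneider and J.~Teitelbaum, \emph{$p$-adic Fourier theory}, Doc. Math. \textbf{6} (2001), 447--481.

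\bibitem[Tat67]{Tat67}
J.~Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, Berlin, 1967, pp.~158--183.

\end{thebibliography}

\end{document}
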